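\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Analytical shape recovery of a conductivity inclusion\\ by reflection in a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Choi, Kim and Lim gave two non-iterative methods for finding the shape of a planar conductivity inclusion from its generalized polarization tensors (GPTs). Their derivation relies on series expansions of layer potentials and on the inversion of semi-infinite Grunsky matrices. We replace these tools with potentials that can be written down by reflection in a circle. First, we prove their formulas for the exterior conformal mapping of an inclusion with extreme or near-extreme conductivity, in full, by comparing three Laurent coefficients. Secondly, we treat a perturbed ellipse with arbitrary conductivity. We show by an example that the formula stated for this case in their arXiv paper is incorrect for non-circular ellipses, and we give a short proof of a corrected formula that uses the same data and has the same order of accuracy.
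\end{abstract}

\section{Introduction}

This paper concerns the recovery of a planar inclusion from the disturbance that it causes in an applied potential. Throughout, $\Om\subset\RR^2$ is a bounded simply connected domain with $\mathcal C^2$-boundary. Its conductivity is $\sigma$, where $0<\sigma\ne1<\infty$, and that of its exterior is $1$. An applied harmonic potential $H$ gives rise to the solution $u$ of
\begin{equation}\label{trans}
\begin{cases}
\Delta u=0 &\text{in }\RR^2\setminus\p\Om,\\
u|^+=u|^-,\quad \p_\nu u|^+=\sigma\,\p_\nu u|^- &\text{on }\p\Om,\\
u(x)-H(x)=O(|x|^{-1}) &\text{as }|x|\to\infty.
\end{cases}
\end{equation}
Here $\nu$ is the outward unit normal, and $+$ and $-$ mark exterior and interior limits. The limiting values $\sigma=0$ and $\sigma=\infty$ are called extreme. The data for the recovery are the coefficients in the far-field expansion of $u-H$, known as the generalized polarization tensors (GPTs).

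Taken together, the GPTs determine the inclusion \cite{AK03}; the books \cite{AGJ13,AK07} describe their use in imaging. Explicit inversion formulas have followed two lines. One seeks the exterior conformal mapping of $\Om$. Kang, Lee and Lim \cite{KLL15} expressed its coefficients through the GPTs of an insulating inclusion by means of nested multinomial sums (see also \cite{CHL18}), and Munnier and Ramdani \cite{MR17} found a formula for a perfect conductor. The other line linearizes the GPTs about a known shape. This was done for a disk in \cite{AKLZ10}, and the shape derivative at a general domain was derived in \cite{AKLZ12}.

Choi, Kim and Lim \cite{CKL21} obtained one main result on each line, using Faber polynomials. Their proofs draw on the series expansions of layer potentials in \cite{JL21}, the matrix formula for the Faber polynomial polarization tensors in \cite{CKL18}, and the strict Grunsky inequality for quasicircles. The same machinery is used in \cite{CHKL23}, where the first result is restated and extended to finite conductivity given infinitely many GPTs, and it has been carried over to several inclusions in \cite{CL26}. Our purpose is to derive the results of \cite{CKL21} without it. Statements and numbers quoted from \cite{CKL21} refer to the arXiv text; we have not compared it with the journal version.

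First, we prove the conformal mapping recovery, Theorems 4.1 and 4.2 of \cite{CKL21}, with unchanged hypotheses and conclusions. Let $\Phi$ be the inverse of the exterior conformal mapping and $\gamma$ the conformal radius. When the applied potential is the $m$-th Faber polynomial, the exterior potential of an extreme inclusion is $\Phi^m\mp\gamma^{2m}\ov{\Phi^{-m}}$. The recovery formulas are its coefficients of $z^{-1}$, $\bar z^{-1}$ and $\bar z^{-2}$. The near-extreme case then follows from the resolvent identity. This proof occupies sections \ref{sec:faber}, \ref{sec:extreme} and \ref{sec:conformal}.

Secondly, we consider the perturbed ellipse recovery, Theorem 5.3 of \cite{CKL21}. We do not prove it as printed, because in that form it is false for non-circular ellipses (section \ref{sec:examples}). Theorem \ref{thm:ellipse} is a corrected version, valid for every reference ellipse. In its proof we choose two applied potentials whose interior responses are harmonic conjugates up to a constant factor, so that one linear combination removes the tangential term from the shape derivative. We include a proof of the shape derivative formula as well.

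Our main tool is classical: it is the method of images in the form of Milne-Thomson's circle theorem \cite{MT40}. The closest earlier argument is that of \cite[Section 3]{KLL15}, where the insulating boundary condition is transplanted to the circle with monomials as applied potentials. The use of Faber polynomials in this problem is due to \cite{CKL18,CKL21,JL21}, and the explicit potentials of section \ref{sec:explicit} can also be extracted from the series in those papers. What we add is the observation that these potentials can be checked directly and suffice for the recovery, together with the correction. Apart from Green's formula, the proofs of the theorems use only the basic properties of the single-layer potential and of the Riemann mapping stated in sections \ref{sec:layer} and \ref{sec:faber}.

Section 2 recalls the GPTs and derives their shape derivative. Section 3 gives the explicit potentials. The two recovery results are proved in sections 4 and 5. Section 6 contains two examples, and section 7 concludes.

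\section{Generalized polarization tensors (GPTs)}

We identify $x=(x_1,x_2)$ with $z=x_1+ix_2$. Harmonic polynomials may be complex-valued, and the dot product of complex vectors is bilinear.

\subsection{Boundary integral formulation}\label{sec:layer}

Let $L^2_0(\p\Om)$ be the space of square integrable densities with mean zero. For $\varphi\in L^2_0(\p\Om)$, put
\[
\Scal[\varphi](x)=\frac1{2\pi}\int_{\p\Om}\ln|x-y|\,\varphi(y)\,ds(y),\qquad
\Kcal^*[\varphi](x)=\frac1{2\pi}\int_{\p\Om}\frac{(x-y)\cdot\nu_x}{|x-y|^2}\,\varphi(y)\,ds(y).
\]
We use two standard facts \cite{AK07,V84}. The function $\Scal[\varphi]$ lies in $H^1_{\rm loc}(\RR^2)$, is harmonic off $\p\Om$, and satisfies $\p_\nu\Scal[\varphi]|^\pm=(\pm\frac12I+\Kcal^*)[\varphi]$. The bounded operator $\lambda I-\Kcal^*$ is invertible on $L^2_0(\p\Om)$ for every real $\lambda$ with $|\lambda|\ge\frac12$.

Set $\lambda=\frac{\sigma+1}{2(\sigma-1)}$, so that $\lambda=\frac12$ corresponds to $\sigma=\infty$ and $\lambda=-\frac12$ to $\sigma=0$. For a harmonic polynomial $H$, define
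\[
\varphi_H=(\lambda I-\Kcal^*)^{-1}[\p_\nu H],\qquad u_H=H+\Scal[\varphi_H].
\]
The jump relation becomes
\begin{equation}\label{jump}
\p_\nu u_H|^\pm=\left(\lambda\pm\tfrac12\right)\varphi_H .
\end{equation}
If $|\lambda|>\frac12$, then $\sigma=(\lambda+\frac12)/(\lambda-\frac12)$, so $u_H$ solves \eqref{trans}. By the energy identity it is the only solution.

\subsection{Definition of GPTs and the multipole expansion}

\begin{definition}[GPTs]
For harmonic polynomials $H$ and $P$, let
\[
N_\Om(H,P)=\int_{\p\Om}P\,\varphi_H\,ds.
\]
With $P_n(z)=z^n$, the GPTs of \cite{AGJ13,CKL21} are
\[
\NN^{(1)}_{mn}(\Om,\lambda)=N_\Om(P_m,P_n),\qquad
\NN^{(2)}_{mn}(\Om,\lambda)=N_\Om(\ov{P_m},P_n),\qquad m,n\ge1.
\]
\end{definition}

The form $N_\Om$ is bilinear and vanishes when either argument is constant. Since $\Scal$ and $\Kcal^*$ have real kernels, $u_{\ov H}=\ov{u_H}$ and $N_\Om(\ov H,\ov P)=\ov{N_\Om(H,P)}$. Expanding the logarithm in $\Scal[\varphi_H]$ gives, for large $|z|$,
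\begin{equation}\label{multipole}
u_H(z)-H(z)=-\sum_{n=1}^\infty\frac1{4\pi n}\Big(N_\Om(H,P_n)\,z^{-n}+N_\Om(H,\ov{P_n})\,\bar z^{-n}\Big).
\end{equation}

\subsection{Shape derivative of GPTs}

This subsection is needed only for the perturbed ellipse. The formula below was obtained in \cite{AKLZ12} by expanding layer potentials. We prove it by the change of variables that is standard in shape calculus; see, for example, \cite{HR98,LS16}.

\begin{lemma}\label{lem:shape}
Let $0<\sigma\ne1<\infty$, let $E$ be a bounded simply connected domain with smooth boundary, and suppose that $\p\Om=\{z+\ep g(z)\nu(z):z\in\p E\}$ with $g\in\mathcal C^1(\p E)$ real and $\ep>0$ small. Let $u$ and $v$ be the potentials for the inclusion $E$ with applied harmonic polynomials $H$ and $P$. Then
\[
N_\Om(H,P)-N_E(H,P)=\ep(\sigma-1)\int_{\p E}g\,\big(\sigma\,\p_\nu u\,\p_\nu v+\p_Tu\,\p_Tv\big)\big|^-\,ds+O(\ep^2),
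\]
where $T$ is the unit tangent. The constant depends only on $E$, $\sigma$, $H$, $P$ and a bound for $\|g\|_{\mathcal C^1}$.
\end{lemma}

\begin{proof}
Extend $g\nu$ to a $\mathcal C^1$ vector field $V$ supported in a fixed disk, with $\|V\|_{\mathcal C^1}\le C\|g\|_{\mathcal C^1}$. For small $\ep$, the map $\Theta=\mathrm{id}+\ep V$ is a diffeomorphism of the plane taking $E$ to $\Om$. Let $a=\sigma$ in $E$ and $a=1$ elsewhere, and let $\tilde u=u_H\circ\Theta$, where $u_H$ is the potential for $\Om$. Changing variables in the weak form of \eqref{trans} gives $\nabla\cdot(aQ\nabla\tilde u)=0$, where
\[
Q=(\det D\Theta)\,D\Theta^{-1}D\Theta^{-T}=I+\ep Q'+O(\ep^2),\qquad Q'=(\nabla\cdot V)I-DV-DV^T .
\]
The difference $d=\tilde u-u$ is harmonic and $O(|z|^{-1})$ near infinity, and
\begin{equation}\label{eq:d}
\nabla\cdot(aQ\nabla d)=-\nabla\cdot\big(a(Q-I)\nabla u\big),\qquad
\nabla\cdot(a\nabla d)=-\nabla\cdot\big(a(Q-I)\nabla\tilde u\big).
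\end{equation}
Testing the first equation with $\bar d$ gives $\|\nabla d\|_{L^2(\RR^2)}=O(\ep)$. On a large disk, test the second equation with $v$, test $\nabla\cdot(a\nabla v)=0$ with $d$, and subtract:
\[
\int_{|z|=R}(v\,\p_rd-d\,\p_rv)\,ds=\int_{\RR^2}a(Q-I)\nabla\tilde u\cdot\nabla v\,dx
=\ep\int_{\RR^2}aQ'\nabla u\cdot\nabla v\,dx+O(\ep^2).
\]
Replacing $v$ by $P$ changes the left side by $O(R^{-2})$. By \eqref{multipole}, that side therefore tends to $N_\Om(H,P)-N_E(H,P)$ as $R\to\infty$.

On either side of $\p E$, the functions $u$ and $v$ are harmonic and smooth up to the boundary. (For an ellipse, the only case we use, Lemma \ref{lem:ellipse} displays them.) Differentiation gives Rellich's identity $Q'\nabla u\cdot\nabla v=\nabla\cdot W$, where
\[
W=(\nabla u\cdot\nabla v)V-(V\cdot\nabla u)\nabla v-(V\cdot\nabla v)\nabla u .
\]
Hence the last integral equals $\int_{\p E}(\sigma W|^--W|^+)\cdot\nu\,ds$. On $\p E$ we have $W\cdot\nu=g(\p_Tu\,\p_Tv-\p_\nu u\,\p_\nu v)$, and the transmission conditions give the stated formula.
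\end{proof}

\section{Faber polynomials and explicit potentials}\label{sec:explicit}

\subsection{Faber polynomials}\label{sec:faber}

The Riemann mapping theorem provides a unique $\gamma>0$ and a unique conformal mapping
\[
\Psi(w)=w+a_0+\frac{a_1}{w}+\frac{a_2}{w^2}+\cdots
\]
of $\{|w|>\gamma\}$ onto $\CC\setminus\ov\Om$. As $\p\Om$ is of class $\mathcal C^2$, both $\Psi$ and $\Phi=\Psi^{-1}$ are $\mathcal C^1$ up to the boundary, by the Kellogg--Warschawski theorem \cite[Chapter 3]{P92}.

The Faber polynomial $F_m(z)=\sum_{n=0}^mp_{mn}z^n$ is the polynomial part of the Laurent series of $\Phi^m$ at infinity \cite{D83}. Equivalently, it is the unique polynomial with $F_m(\Psi(w))=w^m+O(w^{-1})$. This condition is a triangular system with unit diagonal for the $p_{mn}$, so they are polynomials in $a_0,\dots,a_{m-1}$.

We need two expansions at infinity:
\begin{equation}\label{laurent}
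\Phi(z)^m-F_m(z)=-\frac{ma_m}{z}+O(z^{-2}),\qquad
\frac1{\Phi(z)}=\frac1z+\frac{a_0}{z^2}+O(z^{-3}).
\end{equation}
The first holds because $\frac1{2\pi i}\oint\Phi(z)^m\,dz=\frac1{2\pi i}\oint w^m\Psi'(w)\,dw=-ma_m$ on large contours. The second follows from $\Phi(z)=z-a_0+O(z^{-1})$.

\subsection{An inclusion with extreme conductivity}\label{sec:extreme}

\begin{lemma}\label{lem:extreme}
If $\lambda=\pm\frac12$ and $m\ge1$, then
\[
u_{F_m}=\Phi^m-2\lambda\gamma^{2m}\,\ov{\Phi^{-m}}\quad\text{in }\CC\setminus\ov\Om .
\]
\end{lemma}

\begin{proof}
Call the right side $U$. With $\Phi=re^{i\theta}$ it reads $(r^m-2\lambda\gamma^{2m}r^{-m})e^{im\theta}$. The function $d=u_{F_m}-U$ is harmonic outside $\ov\Om$ and is $O(|z|^{-1})$, so its total flux through $\p\Om$ is zero.

If $\lambda=-\frac12$, then $\p_\nu U=0$ on $\p\Om$, and $\p_\nu u_{F_m}|^+=0$ by \eqref{jump}. Thus $\p_\nu d=0$. If $\lambda=\frac12$, then $U=0$ on $\p\Om$, and $u_{F_m}$ is constant in $\Om$ since $\p_\nu u_{F_m}|^-=0$ by \eqref{jump}. Thus $d$ is constant on $\p\Om$. In both cases
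\[
\int_{\CC\setminus\ov\Om}|\nabla d|^2\,dx=-\int_{\p\Om}\bar d\,\p_\nu d\,ds=0,
\]
and so $d=0$.
\end{proof}

\subsection{An ellipse with arbitrary conductivity}\label{sec:ell}

Let $E$ be the ellipse with exterior mapping
\[
\Psi_E(w)=w+e_0+\frac{e_1}{w},\qquad |w|>\gamma_e,\quad |e_1|<\gamma_e^2,
\]
and put $q_m=(e_1/\gamma_e^2)^m$. In this subsection and in sections 5 and 6, $F_m$ denotes the Faber polynomial of $E$. The function $w^m+(e_1/w)^m$ is a polynomial in $w+e_1/w$, so it equals $F_m(\Psi_E(w))$.

Write $w=e^{\rho+i\theta}$ and $h=|w-e_1/w|$. On $\p E$ we have $ds=h\,d\theta$, $\p_\rho=h\,\p_\nu$, $\p_\theta=h\,\p_T$ and
\begin{equation}\label{traces}
F_m=\gamma_e^m\big(e^{im\theta}+q_me^{-im\theta}\big),\qquad
\p_\rho F_m=-i\,\p_\theta F_m=m\gamma_e^m\big(e^{im\theta}-q_me^{-im\theta}\big).
\end{equation}

\begin{lemma}\label{lem:ellipse}
Let $|\lambda|>\frac12$ and $G_m=\lambda F_m-\frac12q_m\ov{F_m}$. The potential for the inclusion $E$ with applied potential $G_m$ is
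\[
u_{G_m}=\begin{cases}(\lambda-\frac12)F_m&\text{in }E,\\[1mm]
\lambda F_m-\frac12F_m^*&\text{outside }E,\end{cases}
\qquad\text{where }F_m^*=\gamma_e^{2m}\,\bar w^{-m}+q_m\bar w^m .
\]
\end{lemma}

\begin{proof}
The harmonic function $F_m^*$ arises from $w^m+(e_1/w)^m$ by the reflection $w\mapsto\gamma_e^2/\bar w$. Hence $F_m^*=F_m$ and $\p_\nu F_m^*=-\p_\nu F_m$ on $\p E$. The displayed function is therefore continuous, and its normal derivatives from the two sides are $(\lambda\pm\frac12)\p_\nu F_m$. Since $F_m^*=q_m\ov{F_m}+O(|z|^{-1})$, it solves \eqref{trans} with $H=G_m$.
\end{proof}

\section{Reconstruction formula for the conformal mapping}\label{sec:conformal}

We begin with the exact formulas for extreme conductivity.

\begin{theorem}[{\cite[Theorem 4.1]{CKL21}}]\label{thm:exact}
For $\lambda=\pm\frac12$,
\begin{equation}\label{recover}
\gamma^2=\frac{\NN^{(2)}_{11}(\Om,\lambda)}{8\pi\lambda},\qquad
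a_0=\frac{\NN^{(2)}_{12}(\Om,\lambda)}{2\,\NN^{(2)}_{11}(\Om,\lambda)},\qquad
a_m=\frac1{4\pi m}\sum_{n=1}^mp_{mn}\,\NN^{(1)}_{n1}(\Om,\lambda)\quad(m\ge1).
\end{equation}
In particular, $\NN^{(2)}_{11}$, $\NN^{(2)}_{12}$ and $\NN^{(1)}_{11},\dots,\NN^{(1)}_{m1}$ determine $a_m$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:extreme},
\[
u_{F_m}-F_m=(\Phi^m-F_m)-2\lambda\gamma^{2m}\,\ov{\Phi^{-m}}.
\]
Expand the left side by \eqref{multipole} and the right side by \eqref{laurent}. The coefficient of $z^{-1}$ gives
\[
4\pi m\,a_m=N_\Om(F_m,P_1)=\sum_{n=1}^mp_{mn}\NN^{(1)}_{n1}.
\]
For $m=1$ we have $N_\Om(F_1,\ov{P_n})=\ov{\NN^{(2)}_{1n}}$, so the coefficients of $\bar z^{-1}$ and $\bar z^{-2}$ give
\[
\NN^{(2)}_{11}=8\pi\lambda\gamma^2,\qquad \NN^{(2)}_{12}=16\pi\lambda\gamma^2a_0 .
\]
This proves \eqref{recover}. The last assertion follows by induction, because $p_{mn}$ involves only $a_0,\dots,a_{m-1}$.
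\end{proof}

The formulas persist approximately near the extreme values.

\begin{theorem}[{Conformal mapping recovery, \cite[Theorem 4.2]{CKL21}}]\label{thm:near}
As $|\lambda|\downarrow\frac12$, each identity in \eqref{recover} holds with an error $O(|\lambda|-\frac12)$. The constant depends only on $\Om$ and $m$.
\end{theorem}

\begin{proof}
Let $\lambda_0=\frac12\operatorname{sgn}\lambda$ and $R(\lambda)=(\lambda I-\Kcal^*)^{-1}$ on $L^2_0(\p\Om)$. Since $R(\lambda_0)$ exists, $R(\lambda)$ is bounded near $\lambda_0$, and
\[
R(\lambda)-R(\lambda_0)=(\lambda_0-\lambda)R(\lambda)R(\lambda_0).
\]
Thus each GPT differs from its value at $\lambda_0$ by $O(|\lambda|-\frac12)$. The denominators in \eqref{recover} are nonzero at $\lambda_0$, so the same is true of the right sides. Now apply Theorem \ref{thm:exact}.
\end{proof}

\begin{remark}
The estimate extends to all $|\lambda|\ge\frac12$, since the right sides of \eqref{recover} are bounded on that set. Indeed, each $\lambda\NN^{(j)}_{mn}$ is continuous and has a finite limit as $|\lambda|\to\infty$. The quantity $\lambda\NN^{(2)}_{11}$ tends to $2|\Om|$, and it never vanishes because $\NN^{(2)}_{11}$ is the trace of the polarization tensor, a definite matrix \cite[Chapter 4]{AK07}.
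\end{remark}

\section{Shape recovery for arbitrary conductivity}

In this section $\sigma$ is known, $0<\sigma\ne1<\infty$, and $E$ is an ellipse as in section \ref{sec:ell}.

\subsection{Modified GPTs and the equivalent ellipse}

Put $\delta N=N_\Om-N_E$. Following \cite{CKL21}, we work with
\[
\Delta^{(1)}_{mn}=\delta N(F_m,F_n),\qquad \Delta^{(2)}_{mn}=\delta N(\ov{F_m},F_n).
\]
By bilinearity, the contribution of $\Om$ to these numbers is a combination of GPTs with indices at most $\max(m,n)$.

The contribution of $E$ is explicit. Lemma \ref{lem:ellipse} and \eqref{jump} give $\varphi_{G_m}=\p_\nu F_m$. By \eqref{traces}, it follows that $N_E(G_m,F_n)=0$ and $N_E(G_m,\ov{F_n})=2\pi m\gamma_e^{2m}(1-|q_m|^2)\delta_{mn}$. Since $(\lambda^2-\frac14|q_m|^2)F_m=\lambda G_m+\frac12q_m\ov{G_m}$, we recover \cite[Corollary 3.7]{CKL21}:
\begin{equation}\label{NE}
\begin{gathered}
N_E(F_m,F_n)=4\pi m\,e_1^m\kappa_m\delta_{mn},\qquad
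N_E(\ov{F_m},F_n)=8\pi\lambda m\,\gamma_e^{2m}\kappa_m\delta_{mn},\\
\kappa_m=\frac{1-|q_m|^2}{4\lambda^2-|q_m|^2}.
\end{gathered}
\end{equation}

The \emph{equivalent ellipse} of $\Om$ has the same $\NN^{(1)}_{11}$, $\NN^{(2)}_{11}$ and $\NN^{(2)}_{12}$ as $\Om$. By \eqref{NE} and $F_2=z^2-2e_0z+\mathrm{const}$, its parameters are
\begin{equation}\label{equiv}
q_1=\frac{2\lambda\,\NN^{(1)}_{11}}{\NN^{(2)}_{11}},\qquad
\gamma_e^2=\frac{\NN^{(2)}_{11}}{8\pi\lambda\kappa_1},\qquad
e_0=\frac{\NN^{(2)}_{12}}{2\,\NN^{(2)}_{11}}.
\end{equation}
This is the choice of $E$ made in \cite{CKL21}. The theorem below allows any choice.

\subsection{Recovery of a perturbed ellipse}

Suppose that $\p\Om$ is the curve
\begin{equation}\label{curve}
z(\theta)=\Psi_E(w)+\ep f(\theta)\Big(w-\frac{e_1}{w}\Big),\qquad w=\gamma_ee^{i\theta},
\end{equation}
where $f$ is real, $2\pi$-periodic and of class $\mathcal C^1$. This is the normal perturbation of Lemma \ref{lem:shape} with $g=hf$. Let $\widehat f_k=\frac1{2\pi}\int_0^{2\pi}fe^{-ik\theta}\,d\theta$. Define
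\[
s_m^\pm=\frac{\lambda\mp\frac12|q_m|^2}{\gamma_e^{2m}(1-|q_m|^2)},\qquad
t_m^\pm=\frac{q_m(\pm\lambda-\frac12)}{\gamma_e^{2m}(1-|q_m|^2)}
\]
and, with the same sign throughout each line,
\begin{align*}
A^\pm_{mn}&=s_n^\pm\ov{t_m^\pm}\,\Delta^{(1)}_{mn}+s_m^\pm t_n^\pm\,\ov{\Delta^{(1)}_{mn}}+s_m^\pm s_n^\pm\,\Delta^{(2)}_{mn}+\ov{t_m^\pm}\,t_n^\pm\,\ov{\Delta^{(2)}_{mn}},\\
B^\pm_{mn}&=\ov{t_m^\pm t_n^\pm}\,\Delta^{(1)}_{mn}+s_m^\pm s_n^\pm\,\ov{\Delta^{(1)}_{mn}}+s_m^\pm\ov{t_n^\pm}\,\Delta^{(2)}_{mn}+s_n^\pm\ov{t_m^\pm}\,\ov{\Delta^{(2)}_{mn}}.
\end{align*}

\begin{theorem}[Perturbed ellipse recovery]\label{thm:ellipse}
For all $m,n\ge1$,
\begin{align}
\ep\widehat f_{m-n}&=\frac{\gamma_e^{m+n}}{2\pi mn}\,\frac{\sigma A^+_{mn}-A^-_{mn}}{\sigma+1}+O(\ep^2),\label{fminus}\\
\ep\widehat f_{m+n}&=\frac{\gamma_e^{m+n}}{2\pi mn}\,\frac{\sigma B^+_{mn}+B^-_{mn}}{\sigma+1}+O(\ep^2).\label{fplus}
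\end{align}
For fixed $\sigma$, $m$ and $n$, the errors are uniform when $f$ is bounded in $\mathcal C^1$ and $E$ ranges over a compact family of ellipses.

Suppose that the GPTs with indices at most $M$ are given, and let $b_k$ be the leading term in \eqref{fminus} for $(m,n)=(k+1,1)$. Then the curve
\[
z_M(\theta)=\Psi_E(w)+\Big(w-\frac{e_1}{w}\Big)\operatorname{Re}\Big(b_0+2\sum_{k=1}^{M-1}b_ke^{ik\theta}\Big)
\]
satisfies $\|z_M-z\|_\infty\le4\gamma_e\ep M^{-1/2}\|f'\|_\infty+O(\ep^2)$, where the last constant also depends on $M$.
\end{theorem}

\begin{proof}
Consider the applied potentials
\[
H_m^\pm=s_m^\pm F_m+t_m^\pm\ov{F_m}=\frac{G_m\pm q_m\ov{G_m}}{\gamma_e^{2m}(1-|q_m|^2)}.
\]
By bilinearity, $A^\pm_{mn}=\delta N(\ov{H_m^\pm},H_n^\pm)$ and $\ov{B^\pm_{mn}}=\delta N(H_m^\pm,H_n^\pm)$. By Lemma \ref{lem:ellipse} and $\lambda-\frac12=(\sigma-1)^{-1}$, the corresponding potentials inside $E$ are
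\begin{equation}\label{upm}
u_m^\pm=\frac{F_m\pm q_m\ov{F_m}}{(\sigma-1)\gamma_e^{2m}(1-|q_m|^2)}.
\end{equation}
On $\p E$, the relations \eqref{traces} give
\begin{equation}\label{CR}
\p_\theta u_m^\pm=i\,\p_\rho u_m^\mp,\qquad
\p_\rho u_m^+=\frac{m\,e^{im\theta}}{(\sigma-1)\gamma_e^m}.
\end{equation}
In the coordinates $(\rho,\theta)$, Lemma \ref{lem:shape} reads
\begin{equation}\label{dN}
\delta N(H,P)=\ep(\sigma-1)\int_0^{2\pi}f\,\big(\sigma\,\p_\rho u\,\p_\rho v+\p_\theta u\,\p_\theta v\big)\,d\theta+O(\ep^2).
\end{equation}
Put $X^\pm=\int_0^{2\pi}f\,\ov{\p_\rho u_m^\pm}\,\p_\rho u_n^\pm\,d\theta$ and $Y^\pm=\int_0^{2\pi}f\,\p_\rho u_m^\pm\,\p_\rho u_n^\pm\,d\theta$. The first relation in \eqref{CR} turns \eqref{dN} into
\begin{equation}\label{AB}
A^\pm_{mn}=\ep(\sigma-1)(\sigma X^\pm+X^\mp)+O(\ep^2),\qquad
\ov{B^\pm_{mn}}=\ep(\sigma-1)(\sigma Y^\pm-Y^\mp)+O(\ep^2).
\end{equation}
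Eliminate $X^-$ and $Y^-$, and use the second relation in \eqref{CR}. Up to $O(\ep^2)$,
\begin{align*}
\sigma A^+_{mn}-A^-_{mn}&=\ep(\sigma-1)^2(\sigma+1)X^+=(\sigma+1)\frac{2\pi mn}{\gamma_e^{m+n}}\,\ep\widehat f_{m-n},\\
\sigma B^+_{mn}+B^-_{mn}&=\ep(\sigma-1)^2(\sigma+1)\ov{Y^+}=(\sigma+1)\frac{2\pi mn}{\gamma_e^{m+n}}\,\ep\widehat f_{m+n}.
\end{align*}
These are \eqref{fminus} and \eqref{fplus}. The error in Lemma \ref{lem:shape} is controlled by $\sigma$, by $\|V\|_{\mathcal C^1}$ and by the $L^2$ norms of $\nabla u$ and $\nabla v$ on a fixed disk, which gives the uniformity.

Finally, $|w-e_1/w|\le2\gamma_e$, and the Cauchy--Schwarz and Bessel inequalities give $\sum_{|k|\ge M}|\widehat f_k|\le2M^{-1/2}\|f'\|_\infty$. The bound on $z_M-z$ follows.
\end{proof}

\begin{remark}\label{rem:compare}
The coefficients $s_m$, $t_m$ of \cite{CKL21} are our $s_m^+$, $t_m^+$, and Theorem 5.3 there asserts that
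\begin{equation}\label{printed}
\ep\widehat f_{m-n}=\frac{\gamma_e^{m+n}}{4\pi\lambda mn}A^+_{mn}+O(\ep^2),\qquad
\ep\widehat f_{m+n}=\frac{\gamma_e^{m+n}}{2\pi mn}B^+_{mn}+O(\ep^2).
\end{equation}
These are \eqref{fminus} and \eqref{fplus} with $A^-,B^-$ replaced by $A^+,B^+$. The two versions agree when $E$ is a disk, and formally as $\sigma\to\infty$. The discrepancy comes from one step in the proof in \cite{CKL21}. The tangential derivative of $u_{F_m}$ is written there as a multiple of $s_m^+e^{im\theta}+t_m^+e^{-im\theta}$, whereas it is that multiple of $s_m^-e^{im\theta}+t_m^-e^{-im\theta}$.
\end{remark}

\section{Examples}\label{sec:examples}

Both examples are computed by hand, with $\gamma_e=1$ and $e_0=0$. The first checks Theorem \ref{thm:ellipse} without using Lemma \ref{lem:shape}. The second shows that \eqref{printed} fails under the hypotheses of \cite{CKL21}.

\medskip
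\noindent\textbf{Example 1.} Take $\sigma=3$ (so $\lambda=1$), $e_1=\frac12$ and $f\equiv1$. Then $\Om$ is itself an ellipse, with $\gamma=1+\ep$ and $a_1=\frac12(1-\ep^2)$. Applying \eqref{NE} to both ellipses gives, up to $O(\ep^2)$,
\[
\Delta^{(1)}_{11}=\tfrac{32}{75}\pi\ep,\qquad\Delta^{(2)}_{11}=\tfrac{368}{75}\pi\ep .
\]
Since $(s_1^+,t_1^+)=(\frac76,\frac13)$ and $(s_1^-,t_1^-)=(\frac32,-1)$, we find to the same order
\[
A^+_{11}=\tfrac{68}{9}\pi\ep,\qquad A^-_{11}=\tfrac{44}{3}\pi\ep,\qquad
B^+_{11}=\tfrac{40}{9}\pi\ep,\qquad B^-_{11}=-\tfrac{40}{3}\pi\ep .
\]
Theorem \ref{thm:ellipse} returns the true values $\widehat f_0=1$ and $\widehat f_2=0$, while \eqref{printed} returns $\frac{17}9$ and $\frac{20}9$. Here, however, $E$ is not the equivalent ellipse of $\Om$.

\medskip
\noindent\textbf{Example 2.} Take any $0<\sigma\ne1<\infty$, any $e_1=q\in(0,1)$, and $f=2\cos4\theta$. By \eqref{traces} and \eqref{upm},
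\[
\p_\rho u_m^-=\frac{m}{\sigma-1}\,\frac{(1+q^{2m})e^{im\theta}-2q^me^{-im\theta}}{1-q^{2m}}.
\]
For $(m,n)=(3,1)$ we have $X^+=0$. Computing $X^-$ and using \eqref{AB}, we obtain
\begin{equation}\label{counter}
\frac{A^+_{31}}{12\pi\lambda}=-\frac{2\ep}{\sigma+1}\,\frac{q(1+q^2)(1+q^4)}{(1-q^2)(1-q^6)}+O(\ep^2).
\end{equation}
According to \eqref{printed}, this should be $\ep\widehat f_2+O(\ep^2)$, but $\widehat f_2=0$. Likewise, for $(m,n)=(5,1)$ we have $Y^+=0\ne Y^-$. So $B^+_{51}$ has exact order $\ep$, although $\widehat f_6=0$.

It remains to pass to the equivalent ellipse. For $H,P$ of degree one, the bracket in \eqref{dN} contains only the frequencies $0$ and $\pm2$. Hence $\Delta^{(j)}_{11}=O(\ep^2)$ for $j=1,2$. Also $\NN^{(2)}_{12}(\Om,\lambda)=0$, because $\Om=-\Om$. By \eqref{equiv}, the parameters of the equivalent ellipse $\widetilde E$ differ from those of $E$ by $O(\ep^2)$. By the implicit function theorem, $\p\Om$ has the form \eqref{curve} relative to $\widetilde E$, with a smooth function $\tilde f=f+O(\ep)$ in every $\mathcal C^k$ norm. Replacing $(E,f)$ by $(\widetilde E,\tilde f)$ therefore changes both sides of \eqref{printed} by only $O(\ep^2)$. Thus both formulas in \eqref{printed} fail at order $\ep$ for the equivalent ellipse too.

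\section{Conclusion}

Reflection in a circle gives the potential in closed form for two configurations: an extreme inclusion of any shape under a Faber polynomial loading, and an ellipse of any conductivity. The first yields the conformal mapping recovery of Choi, Kim and Lim at full strength, with no use of Grunsky coefficients or infinite matrices. The second, combined with the shape derivative, yields the perturbed ellipse recovery in the corrected form \eqref{fminus}--\eqref{fplus}.

\begin{thebibliography}{99}

\bibitem{AGJ13}
H. Ammari, J. Garnier, W. Jing, H. Kang, M. Lim, K. S{\o}lna, and H. Wang.
{\em Mathematical and statistical methods for multistatic imaging}.
Lecture Notes in Mathematics 2098, Springer, 2013.

\bibitem{AK03}
H. Ammari and H. Kang.
Properties of the generalized polarization tensors.
{\em Multiscale Model. Simul.}, 1(2):335--348, 2003.

\bibitem{AK07}
H. Ammari and H. Kang.
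{\em Polarization and moment tensors}.
Applied Mathematical Sciences 162, Springer, 2007.

\bibitem{AKLZ10}
H. Ammari, H. Kang, M. Lim, and H. Zribi.
Conductivity interface problems. Part I: Small perturbations of an interface.
{\em Trans. Amer. Math. Soc.}, 362(5):2435--2449, 2010.

\bibitem{AKLZ12}
H. Ammari, H. Kang, M. Lim, and H. Zribi.
The generalized polarization tensors for resolved imaging. Part I: Shape reconstruction of a conductivity inclusion.
{\em Math. Comp.}, 81(277):367--386, 2012.

\bibitem{CHKL23}
D. Choi, J. Helsing, S. Kang, and M. Lim.
Inverse problem for a planar conductivity inclusion.
{\em SIAM J. Imaging Sci.}, 16, 2023. arXiv:2206.05593.

\bibitem{CHL18}
D. Choi, J. Helsing, and M. Lim.
Corner effects on the perturbation of an electric potential.
{\em SIAM J. Appl. Math.}, 78(3):1577--1601, 2018.

\bibitem{CKL18}
D. Choi, J. Kim, and M. Lim.
Geometric multipole expansion and its application to semi-neutral inclusions of general shape.
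arXiv:1808.02446.

\bibitem{CKL21}
D. Choi, J. Kim, and M. Lim.
Analytical shape recovery of a conductivity inclusion based on Faber polynomials.
arXiv:2001.05147, 2020. Journal version: {\em Math. Ann.}, 381, 2021.

\bibitem{CL26}
D. Choi and M. Lim.
Faber--Walsh field expansions for the planar conductivity problem with multiple inclusions.
arXiv:2609.29239, 2026.

\bibitem{D83}
P. L. Duren.
{\em Univalent functions}.
Springer, 1983.

\bibitem{HR98}
F. Hettlich and W. Rundell.
The determination of a discontinuity in a conductivity from a single boundary measurement.
{\em Inverse Problems}, 14:67--82, 1998.

\bibitem{JL21}
Y. Jung and M. Lim.
Series expansions of the layer potential operators using the Faber polynomials and their applications to the transmission problem.
{\em SIAM J. Math. Anal.}, 53, 2021.

\bibitem{KLL15}
H. Kang, H. Lee, and M. Lim.
Construction of conformal mappings by generalized polarization tensors.
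{\em Math. Methods Appl. Sci.}, 38(9):1847--1854, 2015.

\bibitem{LS16}
A. Laurain and K. Sturm.
Distributed shape derivative via averaged adjoint method and applications.
{\em ESAIM Math. Model. Numer. Anal.}, 50(4):1241--1267, 2016.

\bibitem{MT40}
L. M. Milne-Thomson.
Hydrodynamical images.
{\em Proc. Cambridge Philos. Soc.}, 36:246--247, 1940.

\bibitem{MR17}
A. Munnier and K. Ramdani.
Conformal mapping for cavity inverse problem: an explicit reconstruction formula.
arXiv:1509.02693, 2015.

\bibitem{P92}
Ch. Pommerenke.
{\em Boundary behaviour of conformal maps}.
Springer, 1992.

\bibitem{V84}
G. Verchota.
Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains.
{\em J. Funct. Anal.}, 59(3):572--611, 1984.

\end{thebibliography}

\end{document}
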